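\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\ZZ}{\mathbb Z}\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\cX}{\mathcal X}\newcommand{\cY}{\mathcal Y}
\newcommand{\cE}{\mathcal E}\newcommand{\cF}{\mathcal F}
\newcommand{\cC}{\mathcal C}\newcommand{\cD}{\mathcal D}
\newcommand{\cO}{\mathcal O}\newcommand{\oM}{\overline M}
\DeclareMathOperator{\ord}{ord}\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\lead}{lead}\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Spec}{Spec}

\title[Kappa Classes of Log Calabi--Yau Pairs]
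{Kappa Classes and Affineness on the KSBA Space of Log Calabi--Yau Pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the KSBA compactification of the moduli of polarized log
Calabi--Yau pairs with maximal boundary, in every dimension. We prove that
the locus where no new log canonical center appears is an affine variety.
We also express every kappa class as a polynomial in the divisors of its
complement. The coefficients are moments of concave functions on a
Newton--Okounkov body. For toric pairs these functions define the regular
subdivisions, and their first moments give the GKZ polarization. The proofs
need neither a toric model nor a mirror.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Mumford's kappa classes \cite{Mum} are the starting point of the enumerative
geometry of $\overline M_{g,n}$. Following a proposal of Donaldson
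\cite{Don}, Alexeev \cite{Ale25,Ale26} defined them on the
Koll\'ar--Shepherd-Barron--Alexeev (KSBA) moduli spaces of stable pairs, and
singled out Calabi--Yau pairs as a main case of interest. Han \cite{Han}
computed them for stable toric pairs. Her computation rests on the
description of that moduli space by the secondary polytope \cite{GKZ,Ale02}.

Toric pairs are the simplest log Calabi--Yau pairs with maximal boundary.
Hacking, Keel and Yu \cite{HKY} conjectured that the KSBA space of any smooth
pair of this kind has a finite cover by a toric variety. Alexeev, Arg\"uz and
Bousseau \cite{AAB} proved this for surfaces by mirror symmetry. In higher
dimension there is no general description of the moduli space or of its
universal family. We prove two structure theorems that hold without such a
description. The conjecture itself is neither used nor settled here.

A \emph{triple} $(X,E,\Theta)$ consists of a projective dlt pair of dimension
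$d\geq1$ with $K_X+E\sim0$ and at least one $0$-stratum, and an effective
ample Cartier divisor $\Theta$ passing through no $0$-stratum. The pairs of
\cite{HKY} are the log smooth triples. Take any irreducible family of
triples, and let $\oM$ be the normalization of its closure in the KSBA space
of pairs $(X,E+\varepsilon\Theta)$, where $0<\varepsilon\ll1$. The
\emph{interior} $M^\circ\subset\oM$ is the locus where $(X,E)$ is dlt and has
as many $0$-strata as the general member. In particular, it includes the
degenerations in which $X$ only acquires canonical singularities away from~$E$.

\begin{theorem}\label{thm:affine}
The interior $M^\circ$ is an affine variety.
\end{theorem}

Hence $\oM\setminus M^\circ$ has pure codimension one and meets every
complete curve in $\oM$. The $0$-stratum is essential: a pencil of divisors
on a fixed elliptic curve gives a complete family with no degenerate member.

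To state the formula for kappa classes, choose a generically finite cover
$S\to\oM$ by a smooth projective variety carrying a family
$f\colon(\cX,\cE,\Theta)\to S$, as in Section~\ref{sec:triples}. Let
$S^\circ$ be the preimage of $M^\circ$, and let $D_1,\dots,D_b$ be the prime
divisors of $S$ outside $S^\circ$. Alexeev's classes pull back to
$\varepsilon^{d+r}\kappa_r$, where
$$\kappa_r=f_*(\Theta^{d+r})\in A^r(S)_\QQ .$$
Fix a $0$-stratum of the generic fiber and order the $d$ boundary components
through it. The leading exponents of sections at this point define a convex
body $P\subset\RR^d$. The pole orders of their leading coefficients along
$D_j$ define a concave function $\varphi_j$ on the interior $P^\circ$; see
Section~\ref{sec:flags}. It depends only on the one-parameter degeneration at
the generic point of $D_j$.

\begin{theorem}\label{thm:main}
The functions $\varphi_j$ are bounded, and $\Phi(y)=\sum_j\varphi_j(y)D_j$ is
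nef for every $y\in P^\circ$. For every $r\geq0$,
$$\kappa_r=\frac{(d+r)!}{r!}\int_P\Phi(y)^r\,dy
\qquad\text{in }A^r(S)_\RR .$$
\end{theorem}

Expanding the power gives the following.

\begin{corollary}\label{cor:products}
Each $\kappa_r$ is a homogeneous polynomial of degree $r$ in
$D_1,\dots,D_b$, which may be taken with rational coefficients. If
$V\subset S$ is a subvariety of dimension $r_1+\dots+r_n$, then
$$\int_V\prod_{i=1}^n\kappa_{r_i}
=\prod_{i=1}^n\frac{(d+r_i)!}{r_i!}
\int_{P^n}\bigl(\Phi(y_1)^{r_1}\cdots\Phi(y_n)^{r_n}\cdot V\bigr)
\,dy_1\cdots dy_n,$$
and the integrand is nonnegative.
\end{corollary}

When $S$ is toric, each $\Phi(y)$ corresponds to a polytope. Then $\kappa_1$
corresponds to $(d+1)!$ times their Minkowski integral, and top products of
kappa classes are integrals of mixed volumes. This extends the description of
the secondary polytope as a fiber polytope \cite{BS}.

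The functions $\varphi_j$ are versions of the Chebyshev transforms of Witt
Nystr\"om \cite{WN} and Yuan \cite{Yuan}. In those works and in \cite{Ye},
their integrals compute energies and arithmetic volumes, which corresponds to
the numerical case $r=1$. To obtain all higher moments in the Chow ring, we
realize the slices of $P$, in the sense of \cite{LM}, by Calabi--Yau families
over the same base $S$. To show that $S^\circ$ contributes nothing, we lift
sections with prescribed leading terms, adapting the proof of invariance of
log plurigenera in \cite{HMX}. A residue pairing then gives a canonical basis
of sections over $S^\circ$, and Theorem~\ref{thm:affine} follows by showing
that in any degeneration some Taylor coefficient acquires a pole. Blum and
Liu \cite{BL} have constructed valuatively independent bases over a
discretely valued field. We do not claim that property for our basis.

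Section~\ref{sec:pairs} sets up the families. Section~\ref{sec:slices}
constructs the slices, and Section~\ref{sec:moment} proves the moment formula
under a finiteness hypothesis. Section~\ref{sec:lifting} verifies the
hypothesis and builds the basis. Affineness is proved in
Section~\ref{sec:affine}, and Section~\ref{sec:examples} gives examples. The
ground field is $\CC$.

\section{Log Calabi--Yau Pairs and Kappa Classes}\label{sec:pairs}

Throughout, $S$ is a smooth projective variety with function field $K$.
Pullbacks of a $\QQ$-Cartier divisor, and their images under birational
contractions, keep the same name. We use the following case of Koll\'ar's
theorem on $\PP^1$-links.

\begin{theorem}[{\cite[Theorem~4.40]{Kol13}}]\label{thm:link}
Let $(X,E)$ be a connected projective dlt pair with $K_X+E\sim0$ and a
$0$-stratum. Then every stratum contains a $0$-stratum, every $1$-stratum is
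a $\PP^1$ containing exactly two $0$-strata, and any two $0$-strata are
joined by a chain of $1$-strata.
\end{theorem}

\subsection{Calabi--Yau Families}

\begin{definition}
A \emph{Calabi--Yau family} of dimension $d$ is a surjective morphism
$f\colon\cX\to S$ from a normal projective variety, with $d$-dimensional
generic fiber $X$, together with a rational $d$-form $\Omega$ on $X$ such that
\begin{enumerate}
\item the divisor of $\Omega$, as a section of $\omega_{\cX/S}$, is $-\cE$
with $\cE\geq0$;
\item $(\cX,\cE+f^*H)$ is lc over $U$ for every open $U\subset S$ and every
snc divisor $H$ on $U$.
\end{enumerate}
\end{definition}

By \cite[Theorem~4.54 and Corollary~4.55]{Kol23}, condition (2) is local
stability of $(\cX,\cE)\to S$. Thus $f$ is flat with slc fibers $(X_s,E_s)$.
It also shows that every lc center of $(\cX,\cE)$ dominates $S$.

\begin{lemma}\label{lem:cy}
Let $(\cX,\Omega)$ be a Calabi--Yau family.
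\begin{enumerate}
\item A normal projective birational model of $\cX$ over $S$ on which
$\Omega$ has no zeros is a Calabi--Yau family.
\item The normalization of a component of $\cE$, with the residue of
$\Omega$, is a Calabi--Yau family of dimension $d-1$.
\item If $X=\Spec K$, then $\cX=S$ and $\cE=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (1), the pairs obtained by adding $f^*H$ on the two models are crepant
birational. Part (2) is adjunction. In (3), $f$ is flat, proper and
birational, and a component of $\cE$ cannot dominate $S$.
\end{proof}

\subsection{Families of Triples}\label{sec:triples}

\begin{definition}\label{def:triples}
A \emph{family of triples} is a Calabi--Yau family with an effective
$f$-ample $\QQ$-Cartier divisor $\Theta$ such that
\begin{enumerate}
\item $(\cX,\cE+\varepsilon\Theta)\to S$ is locally stable for some rational
$\varepsilon>0$;
\item the generic fiber $(X,E,\Theta)$ is a triple whose $0$-strata are
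$K$-points;
\item each $1$-stratum $C\cong\PP^1_K$ has a coordinate $t$, with zero and
pole at its two $0$-strata, such that the product of the values of $t$ on the
divisor $\Theta|_C$ is a root of unity.
\end{enumerate}
We call $t$ and $t^{-1}$ \emph{normalized coordinates}.
\end{definition}

All lc centers of $(\cX,\cE)$ meet $X$, so this pair is dlt. Its strata are
normal, and they are Calabi--Yau families by Lemma~\ref{lem:cy}. In
particular, the $0$-strata of $X$ extend to disjoint sections of $f$.

Every $\oM$ is covered by the base of such a family. Indeed, by \cite{KX},
for small $\varepsilon$ the space $\oM$ is projective, and on the KSBA family
$K_{\cX/S}+\cE\sim_{\QQ,S}0$ and $\Theta$ is $\QQ$-Cartier. Conditions (2)
and (3) hold after a generically finite base change. A volume form $\Omega$
of $(X,E)$ has divisor $-\cE+f^*G$ for some $G$. Take residues down to a
section $p$ given by a $0$-stratum. The different on $p$ vanishes by local
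stability, so $G=\dv(\Res_p\Omega)$. After dividing $\Omega$ by
$\Res_p\Omega$ we have $G=0$.

Thus $K_{\cX/S}+\cE+\varepsilon\Theta\sim_\QQ\varepsilon\Theta$, and the
kappa classes of \cite{Ale26} are $\varepsilon^{d+r}\kappa_r$. By \cite{PX},
$\Theta$ is nef on $\cX$ and $\kappa_1$ is the pullback of an ample class on
$\oM$.

Let $S^\circ$ be the set of $s$ such that $(X_s,E_s)$ is dlt with as many
$0$-strata as $(X,E)$.

\begin{lemma}\label{lem:open}
The set $S^\circ$ is open. If $s\in S^\circ$, then at each $0$-stratum of
$X_s$ the map $f$ is smooth and $\cE$ is a relative snc divisor.
\end{lemma}

\begin{proof}
The sections above meet $X_s$ in distinct lc centers. For $s\in S^\circ$
these are all the $0$-strata. There $X_s$ is smooth, and the $d$ components
of $\cE$ cut out the $d$ branches of $E_s$. This is the second assertion.

Choose an effective Cartier divisor $H$ that contains the locus where
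$(\cX,\cE)$ is not relatively snc and misses the $0$-strata of $X_s$. By
Theorem~\ref{thm:link}, $(X_s,E_s+\eta H_s)$ is lc for small $\eta>0$, and
hence so are the nearby fibers. All their lc centers therefore meet the
relatively snc locus, so they lie over $S^\circ$.
\end{proof}

Let $\cC$ be the closure of a $1$-stratum, and let $p$ and $p'$ be its two
sections. The fibers of $\cC\to S$ are chains of rational curves joining
$p$ to $p'$. Near $s\in S$, the line bundle $\cO_\cC(p)$ defines a map
$t'\colon\cC\to\PP^1$ with $t'(p)=0$ and $t'(p')=\infty$. It is an
isomorphism on the first component of each chain and sends the others to
$\infty$. Write $t'=ct$, with $t$ normalized and $c\in K^\times$.

\begin{lemma}\label{lem:edge}
For a valuation $v$ of $K$ centered at $s$ we have $v(c)\leq0$, with equality
if and only if $\cC_s$ is irreducible. Over $S^\circ$, the function $t$ is a
local equation of $p$ in $\cC$.
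\end{lemma}

\begin{proof}
Extend $v$ to $\overline K$. The divisor $\Theta$ meets every component of
$\cC_s$ and avoids $p$, $p'$ and the nodes. So $v(t'(x))\leq0$ for each point
$x$ of $\Theta|_C$, with equality exactly when $x$ specializes to the first
component. Summing over $x$ gives the first assertion. For $s\in S^\circ$ the
fiber $\cC_s$ is irreducible, since a node would be an extra $0$-stratum.
Hence $c$ is a unit there.
\end{proof}

\section{Newton--Okounkov Bodies and Their Slices}\label{sec:slices}

In this section and the next, $f$ is any Calabi--Yau family, and $L$ is a nef
and $f$-ample $\QQ$-Cartier $\QQ$-divisor on $\cX$. The induction requires
this generality.

\subsection{Flags and Concave Functions}\label{sec:flags}

A \emph{flag} is a smooth $K$-point $p$ of a birational model of $X$,
together with regular parameters $z_1,\dots,z_d$ at $p$, such that
$$\Omega=u\,\frac{dz_1}{z_1}\wedge\dots\wedge\frac{dz_d}{z_d}
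\qquad\text{with $u$ a unit at $p$.}$$
Expand $g\in K(X)^\times$ in $K((z_d))\cdots((z_1))$, and write its
lexicographically lowest term as $\lead(g)\,z^{\nu(g)}$, where
$\lead(g)\in K^\times$ and $\nu(g)\in\ZZ^d$.

We regard sections of $kL$ as rational functions $g$ with $\dv g+kL\geq0$,
and take $k$ sufficiently divisible. The Newton--Okounkov body $P$ is the
closure of the set of points $\nu(g)/k$ for $0\neq g\in H^0(X,kL)$. It is a
convex body with nonempty interior $P^\circ$ \cite{LM}.

\begin{definition}
For a prime divisor $D\subset S$, let $\widehat P_D\subset P\times\RR$ be the
closure of the set of points
\begin{equation}\label{eq:values}
\tfrac1k\bigl(\nu(g),\ \ord_D\lead(g)\bigr),
\end{equation}
where $g$ is a nonzero section of $kL$ over the generic point of $D$. Put
$$\varphi_D(y)=-\inf\{a\in\RR:(y,a)\in\widehat P_D\},\qquad y\in P^\circ.$$
\end{definition}

Multiplication of sections shows that the set \eqref{eq:values} is closed
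under rational convex combinations. So
$\varphi_D\colon P^\circ\to(-\infty,\infty]$ is concave.

For a family of triples we always take $L=\Theta$ and a $0$-stratum $p$. We
let $z_i$ be local equations of the components $E_i$ through $p$, scaled so
that on the $1$-stratum $C_i$ transverse to $E_i$ we have
$z_i=t_i+O(t_i^2)$, with $t_i$ normalized. We call these \emph{normalized
parameters}. Once $p$ and the order of the $E_i$ are fixed, $\nu$ is
determined, and $\lead$ is determined up to roots of unity. The functions in
Theorem~\ref{thm:main} are $\varphi_j=\varphi_{D_j}$.

\subsection{Birational Models}

Assume $d\geq1$, and let $F$ be the lc place of $(\cX,\cE)$ given by $z_1=0$.
Adding a multiple of $\dv z_1$ to $L$ only translates $P$ and the
$\widehat P_D$, so we assume $\ord_FL=0$. We use three results for projective
morphisms $Y\to Z$ and lc pairs $(Y,B)$.
\begin{enumerate}
\item[(M1)] Suppose $Y\to Z$ is birational, $A\geq0$ is $\QQ$-Cartier,
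$(Y,B+A)$ is lc, and $K_Y+B+A\sim_{\QQ,Z}0$. Then $(Y,B)$ has an lc model
over $Z$ \cite[Theorem~1.1]{Bir}, \cite[Theorem~1.6]{HX}.
\item[(M2)] If $A$ is ample over $Z$ and $(Y,B+A)$ is lc, then this pair has
a good minimal model or a Mori fiber space over $Z$ \cite[Theorem~1.5]{HH}.
\item[(M3)] Suppose $A$ is ample, $(Y,B+A)$ is lc, $K_Y+B+A$ is nef over $Z$,
and $K_Y+B$ is not pseudoeffective over $Z$. Then some $(K_Y+B)$-MMP with
scaling of $A$ ends with a Mori fiber space \cite[Theorem~1.7]{HH}.
\end{enumerate}
None of them assumes $\QQ$-factoriality.

\begin{proposition}\label{prop:models}
There are rational numbers $0=\delta_0\leq\dots\leq\delta_l=\tau$ and
Calabi--Yau families
$\cX\leftarrow\cX_1\dashrightarrow\dots\dashrightarrow\cX_l$, on each of
which $F$ is a divisor and $L$ and $F$ are $\QQ$-Cartier, such that:
\begin{enumerate}
\item for rational $\delta\in[\delta_{i-1},\delta_i]$, the divisor
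$L-\delta F$ on $\cX_i$ is semiample over $S$ and has the same section
algebra over $S$ as on $\cX_1$;
\item the divisors $L-\delta_iF$ on $\cX_i$ and on $\cX_{i+1}$ agree on a
common resolution;
\item there is a Mori fiber space $\cX_l\to Z$ over $S$ with $F$ ample over
$Z$ and $L-\tau F\sim_{\QQ,Z}0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Take a $\QQ$-factorial dlt modification $(\cY,\cE_\cY)$ on which $F$ appears.
Let $\cX_1$ be the lc model of $(\cY,\cE_\cY-F)$ over $\cX$, given by (M1).
On it $-F$ is ample over $\cX$. The divisor $F$ is not contracted, since
$\cO_\cY(-kF)$ pushes forward to a proper ideal of $\cO_\cX$.

Fix a small rational $\delta_*>0$ with $L-\delta_*F$ ample over $S$. Choose a
general ample $A\sim_{\QQ,S}c(L-\delta_*F)$ with $c\gg0$, and put
$B=\cE_{\cX_1}-F$. Then
$$K_{\cX_1}+B+aA\sim_{\QQ,S}
ac\Bigl(L-\bigl(\delta_*+\tfrac1{ac}\bigr)F\Bigr)\qquad(a>0).$$
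Since $K_{\cX_1}+B\sim_{\QQ,S}-F$ is not pseudoeffective over $S$, we may run
the MMP of (M3). Its models and scaling numbers give the $\cX_i$ and
$\delta_i$, and semiampleness follows from (M2). Every step is $F$-positive,
so by the negativity lemma none contracts $F$. The $\cX_i$ are Calabi--Yau
families by Lemma~\ref{lem:cy}.
\end{proof}

For each rational $\delta\in[0,\tau]$, part (1) gives a section $g$ of some
$kL$ on $X$ with $\ord_Fg=k\delta$. By (3) there is none for $\delta>\tau$.
So $P$ projects onto $[0,\tau]$ in the first coordinate.

\subsection{Slices}

Fix a rational $\delta\in(0,\tau)$. Then $L-\delta F$ is big over $S$; let
$\cX_\delta$ be its ample model. This model does not contract $F$. Otherwise
every section of $kL$ would push forward to a section of $k(L-\delta F)$,
contrary to the existence of sections with $\ord_Fg=0$.

Let $\cF_\delta$ be the normalization of $F\subset\cX_\delta$. By
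Lemma~\ref{lem:cy}, $f_\delta\colon\cF_\delta\to S$ is a Calabi--Yau family.
It carries the flag $z_2,\dots,z_d$ and the relatively ample divisor
$$L_\delta=(L-\delta F+\delta\dv z_1)|_{\cF_\delta}.$$

\begin{lemma}\label{lem:slice}
The sets $P$ and $\widehat P_D$ of $(\cF_\delta,L_\delta)$ are the slices at
$y_1=\delta$ of those of $(\cX,L)$.
\end{lemma}

\begin{proof}
We treat $\widehat P_D$; the argument for $P$ is the same. The set
\eqref{eq:values} is closed under rational convex combinations and has points
on both sides of $y_1=\delta$. So its points with $y_1=\delta$ are dense in
the slice. They are the values of the nonzero restrictions
$(gz_1^{-k\delta})|_F$, where $g$ is a section of $k(L-\delta F)$ on
$\cX_\delta$. This gives one inclusion.

Conversely, choose a nonzero section $h_0$ of some multiple of $L_\delta$
lying in the conductor ideal of $\cF_\delta\to F$. For any section $h$ of
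$kL_\delta$, the product $h_0h^n$ descends to $F$. For $n\gg0$ it lifts to
$\cX_\delta$ by Serre vanishing. Its value \eqref{eq:values} tends to that
of $h$ as $n\to\infty$.
\end{proof}

\begin{lemma}\label{lem:nef}
The divisor $L-\delta F$ is nef on $\cX_\delta$. Hence $L_\delta$ is nef.
\end{lemma}

\begin{proof}
It is ample on fibers, so consider the curves lying over a curve
$T\subset S$. Fix $s\in T$ and an ample $\QQ$-divisor $A$ on $S$. Since
$L+f^*A$ is ample on $\cX$, we can choose an effective
$G\sim_\QQ L+f^*A$ containing no lc center of $X_s$. For small $\eta>0$ the
family $(\cX,\cE+\eta G)$ is locally stable near $s$. Put
$$\Delta=\cE_{\cX_1}-\eta\delta F+\eta G,\qquad\text{so that}\qquad
K_{\cX_1/S}+\Delta\sim_\QQ\eta(L-\delta F+f^*A).$$
Lowering the boundary and passing to the lc model do not decrease
discrepancies. So $(\cX_\delta,\Delta)$ is locally stable near $s$.

Pull it back to the normalization $T'$ of $T$ and normalize, adding the
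conductor to the boundary. On each component $(W,\Delta_W)$ the boundary is
effective, the generic fiber is lc, and $K_{W/T'}+\Delta_W$ is ample over
$T'$. Apply twisted weak positivity \cite[Theorem~1.1]{Fuj} to the horizontal
part of the boundary on a log resolution. It shows that the direct image of
$n(K_{W/T'}+\Delta_W)$, for divisible $n$, contains a nef vector bundle of
full rank, and so is nef. By relative global generation,
$K_{W/T'}+\Delta_W$ is nef. Thus $L-\delta F+f^*A$ is nonnegative on curves
over $T$. Now let $A$ tend to $0$.
\end{proof}

\section{The Moment Formula}\label{sec:moment}

\begin{theorem}\label{thm:moment}
Let $f$ be a Calabi--Yau family with a flag, and let $L$ be nef and
$f$-ample.
\begin{enumerate}
\item Each $\varphi_D$ is finite on $P^\circ$. For rational $y\in P^\circ$,
the sum $\Phi(y)=\sum_D\varphi_D(y)D$ is finite and is a nef $\QQ$-divisor.
\item Suppose that only finitely many $\varphi_D$ are not identically zero.
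Then they are bounded, $\Phi(y)$ is nef for all $y\in P^\circ$, and
$$f_*(L^{d+r})=\frac{(d+r)!}{r!}\int_P\Phi(y)^r\,dy
\qquad\text{in }A^r(S)_\RR\text{ for all }r\geq0.$$
\end{enumerate}
\end{theorem}

The integral is taken in the finite-dimensional space spanned by the
monomials in the divisors that occur.

\begin{proof}
We use induction on $d$. If $d=0$, then $\cX=S$, the body $P$ is a point, and
$\Phi=L$.

Let $d\geq1$. By Lemmas~\ref{lem:slice} and~\ref{lem:nef}, at a rational
point $y=(\delta,y')\in P^\circ$ the divisor $\Phi(y)$ is the one attached to
$(\cF_\delta,L_\delta)$ at $y'$. A concave function that equals $+\infty$ at
one point of $P^\circ$ does so everywhere on $P^\circ$. So (1) follows by
induction.

In (2), the $\varphi_D$ are continuous, so $\Phi(y)$ is nef for all $y$. A
finite concave function on $P^\circ$ is bounded above. Intersecting $\Phi(y)$
with a complete intersection of ample divisors then bounds each $\varphi_D$
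below.

For $\delta\in[\delta_{i-1},\delta_i]$, let $k(\delta)\in A^r(S)_\RR$ be the
pushforward of $(L-\delta F)^{d+r}$ from $\cX_i$. By
Proposition~\ref{prop:models}(2), this is a continuous, piecewise polynomial
function of $\delta$. The projection formula gives $k(0)=f_*(L^{d+r})$. It
also gives $k(\tau)=0$, because $L-\tau F$ is pulled back from $Z$ and
$[\cX_l]$ pushes forward to zero on $Z$.

Let $\delta$ be rational and interior to $[\delta_{i-1},\delta_i]$. Then
$F\subset\cX_i$ maps birationally onto $F\subset\cX_\delta$, so
\begin{align*}
-k'(\delta)&=(d+r)\,f_*\bigl((L-\delta F)^{d+r-1}\cdot F\bigr)
=(d+r)\,f_{\delta*}\bigl(L_\delta^{d-1+r}\bigr)\\
&=\frac{(d+r)!}{r!}\int_{P\cap\{y_1=\delta\}}\Phi(\delta,y')^r\,dy'
\end{align*}
by induction. The last integral is continuous in $\delta\in(0,\tau)$, by
dominated convergence. Hence the identity holds for all $\delta$ other than
the $\delta_i$. Integrating from $0$ to $\tau$ proves the formula.
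\end{proof}

\section{Sections over the Interior}\label{sec:lifting}

From now on $f$ is a family of triples. By Lemmas~\ref{lem:open}
and~\ref{lem:edge}, near any point of $S^\circ$ the normalized parameters can
be chosen to be relative coordinates along the section $p$. They restrict to
a flag on each fiber.

\subsection{Lifting Leading Terms}

\begin{proposition}\label{prop:lift}
Let $D\subset S$ be a prime divisor meeting $S^\circ$, with generic point
$\xi$, and let $k\Theta$ be Cartier. For every nonzero
$g_0\in H^0(X_\xi,k\Theta)$ there is a section $g$ of $k\Theta$ over
$\cO_{S,\xi}$ such that $\nu(g)=\nu(g_0)$ and $\ord_D\lead(g)=0$.
\end{proposition}

\begin{proof}
We shrink $S$ around $\xi$ whenever needed, and put $X_0=f^{-1}(D)$. By
Lemma~\ref{lem:open} and inversion of adjunction, $(\cX,\cE+X_0)$ is dlt.

\emph{Step 1: removing the boundary part of $g_0$.}
At each $0$-stratum of $X_\xi$, the monomials occurring in the Taylor series
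of $g_0$ generate a monomial ideal. Principalize the corresponding ideals in
the components of $\cE$ by blowing up strata over the relatively snc locus.
Extend this to a log resolution and run the usual MMP over $\cX$. We obtain a
$\QQ$-factorial dlt modification $(\cY,\cE_\cY+Y_0)$ of $(\cX,\cE+X_0)$ that
agrees with these blowups over the relatively snc locus. All its exceptional
divisors are components of $\cE_\cY$, and the fiber $Y_0$ over $D$ is
irreducible and normal.

Each component of $\cE_\cY$ is normal and has a rational section over $S$, so
it has connected fibers. Since the pair is dlt, the component meets $Y_0$ in
a prime divisor. Give it as coefficient the order of $g_0$ along that
divisor, and let $\cD\geq0$ be the resulting sum. Set
$$N=k\Theta-\cD,\qquad Z=N|_{Y_0}+\dv g_0 .$$
Then $Z\geq0$, and by construction $Z$ contains no $0$-stratum of $Y_\xi$.
By Theorem~\ref{thm:link},
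\begin{equation}\label{eq:inv}
\text{$Z$ is effective and contains no lc center of }(Y_0,E_{Y_0}),
\end{equation}
where $E_{Y_0}$ is the different of $\cE_\cY$.

\emph{Step 2: an MMP for $N$.}
Fix a small rational $\eta>0$. For general $H\sim_{\QQ,S}k\Theta$, put
$\Delta=\cE_\cY-\eta\cD+\eta H$. Then $(\cY,Y_0+\Delta)$ is dlt, and
$K_\cY+Y_0+\Delta\sim_{\QQ,S}\eta N$.

There is also a klt pair $(\cY,\Delta')$ with $\Delta'$ big over $S$ and
$K_\cY+\Delta'\sim_{\QQ,S}\eta N$. Indeed, by \cite[Proposition~2.43]{KM}
there is a klt pair $(\cX,\Gamma)$ with $\Gamma\sim_{\QQ,S}\cE+\Theta$. For
$0<c\ll\eta$, take the crepant pullback of $(1-c)\cE+c\Gamma$, subtract
$\eta\cD$, and add a general divisor in the class $(\eta k-c)\Theta$.

By \cite[Corollary~1.4.2]{BCHM}, an $N$-MMP with scaling over $S$ therefore
terminates. It is a $(K_\cY+Y_0+\Delta)$-MMP for every choice of $H$, so the
fiber over $D$ remains irreducible and normal.

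\emph{Step 3: the MMP preserves \eqref{eq:inv}.}
Consider a step $\cY^-\dashrightarrow\cY^+$, with divisors
$Z^\pm=N|_{Y_0^\pm}+\dv g_0$, and assume that $Z^-$ satisfies
\eqref{eq:inv}. On a common resolution, the pullbacks of $N$ from $\cY^-$ and
$\cY^+$ differ by a divisor $G\geq0$ lying over the exceptional locus. For a
prime divisor $R$ over $Y_0$ we have
\begin{align*}
\ord_RZ^+&=\ord_RZ^--\ord_RG,\\
a(R;Y_0^+,\Delta)&=a(R;Y_0^-,\Delta)+\eta\ord_RG .
\end{align*}
Here $G$ is restricted to the strict transform of $Y_0$, and $a$ is the
discrepancy for the different of $\Delta$.

Suppose $R$ is an lc place of $(Y_0,E_{Y_0})$. The exceptional locus meets
$Y_0^-$ in a union of $N$-negative curves, and these lie in $Z^-$. So it does
not contain the center of $R$. Hence $\ord_RG=0$ and $\ord_RZ^+=0$.

Suppose $R$ is a divisor on $Y_0^+$ that is not an lc place. Since
$K_{Y_0}+E_{Y_0}$ is Cartier, its discrepancy at $R$ is an integer greater
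than $-1$, hence nonnegative. Choose $H$ not containing the center of $R$ on
$\cY$. Then
$$0\leq a(R;Y_0,\Delta)\leq a(R;Y_0^-,\Delta)\leq a(R;Y_0^+,\Delta)\leq0 .$$
So $\ord_RG=0$ and $\ord_RZ^+\geq0$. The two cases give \eqref{eq:inv} for
$Z^+$.

\emph{Step 4: lifting.}
Let $\cY'$ be the final model. As $N|_{Y_0'}$ is equivalent to an effective
divisor, $\cY'$ is not a Mori fiber space, so $N$ is nef over $S$. Since
$\Delta'$ is klt and big, Kawamata--Viehweg vanishing gives
$R^1f_*\cO_{\cY'}(N)=0$.

The sheaf $\cO_{\cY'}(N)$ is Cohen--Macaulay \cite[Corollary~5.25]{KM}, and
$\cY'$ is regular at the codimension one points of the normal Cartier divisor
$Y_0'$. So the restriction of this sheaf to $Y_0'$ is the divisorial sheaf of
$N|_{Y_0'}$. By \eqref{eq:inv}, $g_0$ is a section of it. Hence $g_0$ lifts
to a section $g$ of $N$ on $\cY'$, and therefore on $\cY$.

The valuation $\nu$ is centered at a $0$-stratum $q$ of the generic fiber of
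$\cY$. Its specialization $q_0\in Y_\xi$ is the center of the valuation $\nu$
of $X_\xi$. Near $q_0$ we have $N=-\dv z^m$, where $m=\nu(g_0)$. Thus $g/z^m$
is regular at $q_0$. It is a unit there, because its restriction $g_0/z^m$
is. So $\nu(g)=m$, and $\lead(g)=(g/z^m)(q)$ is a unit of $\cO_{S,\xi}$.
\end{proof}

Write $\Gamma_k=\nu(H^0(X,k\Theta)\setminus0)$. This set has
$h^0(X,k\Theta)$ elements. Proposition~\ref{prop:lift} and semicontinuity of
$h^0$ show that $X_\xi$ has the same set $\Gamma_k$.

\begin{proof}[Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:products}]
Let $D$ meet $S^\circ$. Since $\Theta$ misses $p$, every section over
$\cO_{S,\xi}$ expands in $\cO_{S,\xi}[[z]]$, so $\varphi_D\leq0$. By
Proposition~\ref{prop:lift}, $\widehat P_D$ contains $P\times\{0\}$. Hence
$\varphi_D=0$, and Theorem~\ref{thm:moment} applies. The corollary follows,
because a rational class in the real span of some rational classes lies in
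their rational span.
\end{proof}

\subsection{A Canonical Basis}

Fix $k$ so that $k\Theta$ is Cartier, the algebra
$\bigoplus_jf_*\cO(jk\Theta)$ is locally free, commutes with base change and
is generated in degree one, and $k\Theta$ separates enough jets that
$(1,0,\dots,0)\in\Gamma_k$ for every $0$-stratum and every ordering. Put
$V=f_*\cO(k\Theta)$, and fix the normalized coordinates.

The residue $\Res_p\Omega$ is a unit on $S$, hence constant, and we scale it
to be $1$. Let $\langle g\rangle$ be the constant term of $gu$ in
$K((z_d))\cdots((z_1))$. This is the iterated residue of $g\Omega$, so it
does not change when the $z_i$ are multiplied by units at $p$.

\begin{proposition}\label{prop:basis}
The bundle $V|_{S^\circ}$ has a unique basis $(\theta_m)_{m\in\Gamma_k}$ with
$$\nu(\theta_m)=m,\qquad\lead(\theta_m)=1,\qquad
\langle\theta_m/\theta_{m'}\rangle=0\quad\text{for }m\neq m'.$$
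\end{proposition}

\begin{proof}
Apply Proposition~\ref{prop:lift} to the exceptional divisor of the blowup of
a closed point $s\in S^\circ$. It shows that $X_s$ has the same set
$\Gamma_k$. So on an affine neighborhood $U$ of $s$, the Taylor coefficients
indexed by $\Gamma_k$ define an isomorphism $V|_U\to\cO_U^{\Gamma_k}$. The
preimage of the standard basis satisfies the first two conditions.

Each element of such a basis is invertible in $\cO(U)((z_d))\cdots((z_1))$,
so the functions $\langle\theta_m/\theta_{m'}\rangle$ are regular on $U$.
They equal $0$ for $m>m'$ and $1$ for $m=m'$. Proceed by descending induction
on $m$, and replace $\theta_m$ by
$$\theta_m-\sum_{m'>m}\langle\theta_m/\theta_{m'}\rangle\,\theta_{m'} .$$
This is the only correction by higher basis vectors that achieves the third
condition. So the local bases are unique, and they glue.
\end{proof}

\section{Affineness of the Interior}\label{sec:affine}

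Let $A=\cO(S^\circ)$. For each $0$-stratum $p$ and each $E_i$ through it,
order the components with $E_i$ first, and take
$z_i=\theta_{(1,0,\dots,0)}$ from Proposition~\ref{prop:basis}. These
rational functions are normalized parameters along $p$ over the whole of
$S^\circ$. Therefore, at every $0$-stratum,
\begin{equation}\label{eq:expand}
u\in A[[z]]^\times,\qquad
\text{and a basis of $V|_{S^\circ}$ expands in }A[[z]].
\end{equation}

\begin{proposition}\label{prop:valuative}
If a valuation $v$ of $K/\CC$ is nonnegative on $A$, then its center on $S$
lies in $S^\circ$.
\end{proposition}

\begin{proof}
Suppose not. The coarsenings of $v$ form a finite chain. Let $\zeta$ be the
center of the finest one centered in $S^\circ$. The next one induces a real
valuation of $\CC(\zeta)$ that is nonnegative on the image of $A$ and is
centered outside $S^\circ$. Pull back the family and the functions $z_i$ to a
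resolution of the closure of $\zeta$.

We may thus assume that $v$ is real, with valuation ring $O$, residue field
$\Bbbk$ and center $s\notin S^\circ$, and that the expansions in
\eqref{eq:expand} have coefficients in $O$. Let $U$ be an affine neighborhood
of $s$, and let $B$ be the coordinate ring of $f^{-1}(U)\setminus\Theta$. Fix
a $0$-stratum $p$.

\emph{Step 1: every $g\in B$ expands in $O[[z]]$.}
Choose $j$ with $\dv g+j\Theta\geq0$ over $U$, and an integer
$n\geq j/\varepsilon$. Let $w$ be a divisorial valuation of $K$ centered in
$U$, given by a divisor $D$ on a smooth model of $S$, and pull the family
back to that model. Extend $w$ to the Gauss valuation of $K(z_1,\dots,z_d)$.
Any further extension to $K(X)$ is given by a prime divisor $R$ over $\cX$.

Let $\omega$ be a local generator of $\omega_S(D)$. The form
$\omega\wedge\bigwedge_idz_i/z_i$ has a simple pole along the Gauss divisor,
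hence along $R$. So the log discrepancy of $R$ for $(\cX,\cE+f^*D)$ is
$\ord_Ru$. Definition~\ref{def:triples}(1) now gives
$$\ord_Ru\geq\varepsilon\ord_R\Theta,\qquad\text{hence}\qquad
\ord_R(gu^n)\geq0 .$$

Write a coefficient of the characteristic polynomial of $gu^n$ over $K(z)$ as
a quotient $\sum a_\alpha z^\alpha/\sum b_\beta z^\beta$ of polynomials over
$\cO(U)$. We have shown that $\min w(a_\alpha)\geq\min w(b_\beta)$ for all
divisorial $w$ centered in $U$. So the $a_\alpha$ are integral over the ideal
$(b_\beta)$, and the same inequality holds for $v$. Hence $gu^n$ is integral
for every extension to $K(X)$ of the Gauss valuation of $v$.

Since $v$ is real, the infimum of $v$ on the coefficients is a valuation on
$K\otimes_OO[[z]]$. By \eqref{eq:expand} and the choice of $k$, this ring
contains $B$. So we obtain one such extension, and $u$ is a unit for it. Thus
$g\in O[[z]]$.

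\emph{Step 2: the $1$-strata do not break.}
The intersection $\cE_i\cap\cC_i$ of lc centers is reduced
\cite[Theorem~7.8]{Kol13}. So there is $w_i\in B$ that vanishes on $\cE_i$
and generates the ideal of $p$ in $\cC_i$ at the point $p_s\in X_s$. By
Step~1,
$$w_i=z_i\,(c_i+\text{higher terms})\in O[[z]].$$
Up to a unit of $O$, the coefficient $c_i$ is the element $c$ of
Lemma~\ref{lem:edge}. That lemma gives $v(c_i)\leq0$. So $c_i\in O^\times$,
and the fiber of $\cC_i$ over $s$ is irreducible.

\emph{Step 3: the special fiber is snc at $p_s$.}
Extend scalars on $X_s$ to $\Bbbk$. Reducing the expansions gives a
homomorphism $\widehat\cO_{X_s,p_s}\to\Bbbk[[z]]$, which is surjective by
Step~2. It therefore defines a smooth formal branch of $X_s$.

Write $dw_1\wedge\dots\wedge dw_d=J\Omega$ with $J\in B$. On our branch, $J$
is a unit times $z_1\cdots z_d$, and the divisors $z_i=0$ lie in $E_s$.
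Suppose there is another branch. As $X_s$ is $S_2$, some other branch meets
ours in codimension one. The slc fiber $X_s$ is generically nodal along this
intersection, and $J$ vanishes at a node. So the intersection contains a
divisor $z_i=0$. This is impossible, since $X_s$ is smooth at the generic
points of $E_s$.

Hence the reduced scheme $X_s$ is smooth at $p_s$. There $E_s$ contains
$z_1\cdots z_d=0$, and it equals this divisor by log canonicity.

\emph{Step 4: there are no other lc centers.}
Steps 1--3 apply to every $0$-stratum $p$. Normalize a component of $X_s$
through one of the points $p_s$, add the conductor to the boundary, and take
a dlt modification that is an isomorphism near all such points. By Steps 2
and 3, each $1$-stratum through a point $p_s$ ends at another point $p'_s$.
By Theorem~\ref{thm:link}, these are all the $0$-strata, and every stratum
contains one of them.

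In particular the conductor is empty. So the connected scheme $X_s$ is
normal, and $(X_s,E_s)$ is dlt with exactly the $0$-strata $p_s$. This
contradicts $s\notin S^\circ$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:affine}]
Since $S\to\oM$ is proper and surjective, $M^\circ$ is open by
Lemma~\ref{lem:open}. Let $S^\circ\to M'\to M^\circ$ be the Stein
factorization, so that $\cO(M')=A$.

By Corollary~\ref{cor:products}, $\kappa_1$ vanishes in
$\operatorname{Pic}(S^\circ)_\QQ$. It is pulled back from an ample class on
$M'$, so $\cO_{M'}$ is ample. Thus $M'\to\Spec A$ is an open immersion.

Every local ring of $A$ is dominated by a valuation ring of $K$. By
Proposition~\ref{prop:valuative}, the map $S^\circ\to\Spec A$ is therefore
surjective, and so $M'=\Spec A$. Finally, $M'\to M^\circ$ is finite and
surjective, so $M^\circ$ is affine by Chevalley's theorem.
\end{proof}

\section{Comparison with the Toric Case}\label{sec:examples}

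\begin{example}
Consider a family of stable toric pairs with polytope $Q$, whose generic
divisor is given by $\theta=\sum_ma_mz^m$ with $a_m\in K^\times$. Take
$L=\Theta-\dv\theta$ and a toric flag. Let $h_D$ be the lower convex envelope
on $Q$ of the heights $m\mapsto\ord_Da_m$. By \cite{Ale02}, the sections of
$kL$ over the generic point of $D$ are the sums $\sum c_mz^m$ with $m\in kQ$
and $\ord_Dc_m\geq kh_D(m/k)$.

So $P=Q$ and $\varphi_D=-h_D$. Only finitely many of these functions are
nonzero, and Theorem~\ref{thm:moment} applies even when the toric variety is
singular. For $r=1$ we have
$$(d+1)!\int_Qh_D=\min_{\mathcal T}\sum_m
\mathrm{GKZ}_{\mathcal T}(m)\ord_Da_m ,$$
where $\mathrm{GKZ}_{\mathcal T}$ runs over the GKZ vectors of
triangulations. This recovers Han's identification of $\kappa_1$ with the GKZ
polarization.

For the configuration $\{0,\dots,N\}$, the divisor $\Phi(y)$ is affine in $y$
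between consecutive integers. The class of $\Phi(i)$ is the pullback of the
class $x_i$ of the divisor where $i$ is omitted, with $x_0=x_N=0$. Hence
$$\kappa_r=\sum_{i=0}^{N-1}\sum_{j=0}^rx_i^jx_{i+1}^{r-j}.$$
With the relations $2x_i^2=x_i(x_{i-1}+x_{i+1})$, this gives
$\kappa_1=2\sum x_i$ and $\kappa_2=3\sum x_i^2$, as in \cite{Han}.
\end{example}

\begin{example}
Let $X=\PP^2$, let $E=\{z(xy-z^2)=0\}$ be a conic and a line, and let
$\Theta=\{x+y+cz=0\}$. Take $S=\PP^1$ with coordinate $c$. Near $c=\infty$
the stable model has coordinates $x$, $y$ and $z'=cz$. Its special fiber is
$\PP^2$ with a triangle, so a third $0$-stratum appears and
$S^\circ=\mathbb A^1$.

At $p=(1:0:0)$ set $x=1$, and take $z_1=y-z^2$ and $z_2=z$. Put $w=xy-z^2$.
The monomials in $x,y,z',w$ not divisible by $xy$ form a basis of the section
ring over $\cO_{S,\infty}$, and in each degree their leading exponents are
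distinct. The four generators have values \eqref{eq:values}
$$(0,0,0),\qquad(0,2,0),\qquad(0,1,-1),\qquad(\tfrac12,0,0).$$
So $P$ is the triangle with vertices $(0,0)$, $(0,2)$ and $(\frac12,0)$, and
$$\varphi_\infty(y)=\min(y_2,\ 2-y_2-4y_1),\qquad
\int_P\varphi_\infty=\tfrac16 .$$
Theorem~\ref{thm:main} gives $\kappa_1=[\infty]$. As a check, $\Theta$ is the
tautological class on $\cX=\PP(\cO\oplus\cO\oplus\cO(1))$, so $\Theta^3=1$.
\end{example}

\end{document}
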